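\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introcomp}{Theorem \ref{thm:comp}}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\fmod}{mod}
\newcommand{\ps}{2\text{-}\mathrm{presilt}}
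\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Kb}{\mathcal{K}^b}
\newcommand{\tcmc}{\mathfrak{W}}
\newcommand{\pfd}{^{\perp_{\Z}}_{\mathrm{fd}}}
\newcommand{\ol}{\overline}

\title{Base change and $\tau$-cluster morphism categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of B{\o}rve's theorem that the $\tau$-cluster morphism category of a non-positive dg algebra $A$, with each $H^iA$ finite dimensional, is equivalent to the category which Buan--Marsh and Buan--Hanson attach to $H^0A$. Both two-term silting reduction and the Buan--Marsh bijection are computed by the left adjoint to the inclusion of a $\tau$-perpendicular category. The theorem follows because left adjoints compose.
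\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One way of studying the silting objects of a triangulated category $\C$ is to fix a direct summand $U$ and pass to a smaller category. Iyama--Yang show that the Verdier quotient $\C/\thick(U)$ serves this purpose \cite{IY18}. Two-term presilting objects correspond to $\tau$-rigid pairs \cite{AIR14,IJY14}, and these have a reduction theory of their own. Here the smaller category is Jasso's $\tau$-perpendicular category $J(U)$ \cite{Jas15}. Buan--Marsh construct a bijection $\E_U$ from the $\tau$-rigid pairs containing $U$ to the $\tau$-rigid pairs in $J(U)$ \cite[Section~3]{BM21}. Its definition is by cases.

The $\tau$-cluster morphism category records all these reductions at once. It goes back to Igusa--Todorov in the hereditary case \cite{IT17}, and was defined by Buan--Marsh for $\tau$-tilting finite algebras \cite{BM21} and by Buan--Hanson for every finite dimensional algebra $\Lambda$ \cite{BH23}. We denote it by $\tcmc^{\rm BM}_\Lambda$. Its composition rule is given by the maps $\E_U^{-1}$. Using silting reduction instead, B{\o}rve defines a category $\tcmc_A$ for a non-positive dg algebra $A$ with each $H^iA$ finite dimensional, and proves that $\tcmc_A\simeq\tcmc^{\rm BM}_{H^0A}$ \cite{Bor21}.

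B{\o}rve's proof uses recollements and dg endomorphism algebras, and compares the two reductions case by case. It also imports from \cite{BM21,BH23} a formula for iterated $\tau$-perpendicular categories. Nonis has since proved the compatibility of the reductions for reduced $0$-Auslander extriangulated categories \cite{Non26}. Another route passes through $g$-vector fans. Schroll--Tattar--Treffinger--Williams build a model of $\tcmc^{\rm BM}_\Lambda$ from the fan \cite{STTW23}, and B{\o}rve--Kaipel \cite{BK26} use partitioned fans \cite{Kai23} to compare this model with the picture categories of \cite{Bor24}.

We prove the theorem directly, by writing both reductions as the same tensor product. No fans, recollements or auxiliary dg algebras are needed. Apart from standard facts, the inputs are the Iyama--Yang theorem and the correspondence between two-term presilting objects and $\tau$-rigid pairs. From \cite{BM21,BH23,Bor21} we take only definitions.

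\textbf{Outline.}
Section~\ref{sec:prelims} recalls the inputs. In Section~\ref{sec:base} we let $\Gamma_U$ be the endomorphism algebra of $A$ in $\per(A)/\thick(U)$, and show that restriction along $H^0A\to\Gamma_U$ identifies $\fmod\Gamma_U$ with $W=J(U)$. The inclusion of $W$ therefore has a left adjoint $L_W=-\otimes_{H^0A}\Gamma_U$, and this functor computes silting reduction. Section~\ref{sec:comp} shows that it computes the Buan--Marsh bijection too.

\begin{introcomp}
Let $\Lambda$ be a finite dimensional algebra, and regard $\tau$-rigid pairs as two-term complexes of projectives. If $X$ is a basic $\tau$-rigid pair with a direct summand $U$, then $\E_U(X)=L_{J(U)}X$.
\end{introcomp}

The main result is deduced in Section~\ref{sec:tcmc}. Its proof also shows that both composition rules are associative.

\begin{intromain}
Let $A$ be a non-positive dg algebra with $H^iA$ finite dimensional for every $i\in\Z$. There is an isomorphism of categories $E\colon\tcmc_A\to\tcmc^{\rm BM}_{H^0A}$.
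\end{intromain}

The statements of Section~\ref{sec:base} are known in substance, although we give proofs. That $J(U)$ is a module category is due to Jasso \cite{Jas15}; see also \cite{DIRRT23}. Angeleri H\"ugel--Marks--Vit\'oria realise it by a ring epimorphism, which is a universal localisation \cite{AMV16}. The idea that a Verdier quotient by two-term objects induces a universal localisation of endomorphism rings comes from Neeman--Ranicki \cite{NR04}; see also \cite{BS18}. For finite dimensional algebras, Aoki--Higashitani--Iyama--Kase--Mizuno realise two-term silting reduction by a triangle functor between homotopy categories of projectives \cite[Theorem~4.11]{AHIKM22}. Our contribution is the formula for $\E_U$ in Theorem~\ref{thm:comp}, which we have not seen stated, and the resulting proof of Theorem~\ref{thm:main}.

\section{Notation and preliminaries}\label{sec:prelims}

We work over a field $k$. Subcategories are full, and $\fmod\Lambda$ is the category of finite dimensional right modules over a finite dimensional algebra $\Lambda$. Sets of objects are taken up to isomorphism. We say that $X$ \emph{contains} $U$ if $U$ is a direct summand of $X$, and we write $[U]$ for the ideal of morphisms factoring through $\add U$.

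In this section, $\C$ is a Hom-finite Krull--Schmidt triangulated category with suspension $\Sigma$.

\subsection{Two-term silting and $\tau$-rigid pairs}
An object $X\in\C$ is \emph{presilting} if $\C(X,\Sigma^iX)=0$ for $i>0$, and \emph{silting} if also $\thick(X)=\C$. Fix a silting object $S$ and put $\Lambda=\End_\C(S)$. An object is \emph{two-term} if it is the cone of a morphism in $\add S$. Two-term objects are closed under extensions and direct summands; see \cite[Proposition~2.1]{IY08}. Let $\ps(\C)$ be the set of basic two-term presilting objects, and $\ps_U(\C)$ the subset of those containing $U$.

A \emph{$\tau$-rigid pair} $(M,Q)$ consists of $M\in\fmod\Lambda$ and $Q\in\proj\Lambda$ such that $\Hom_\Lambda(M,\tau M)=0$ and $\Hom_\Lambda(Q,M)=0$.

\begin{theorem}[{\cite[Theorem~3.2]{AIR14}, \cite[Theorem~4.5]{IJY14}}]\label{thm:IJY}
For $X\in\ps(\C)$, let $\Sigma X_1$ be its largest direct summand in $\add\Sigma S$. Then $X\mapsto\ol X=(\C(S,X),\C(S,X_1))$ is a bijection from $\ps(\C)$ to the set of basic $\tau$-rigid pairs in $\fmod\Lambda$, and it respects direct sum decompositions.
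\end{theorem}

Taking $\C=\Kb(\proj\Lambda)$, we identify a $\tau$-rigid pair $(M,Q)$ with the two-term presilting complex $\mathbb P_M\oplus\Sigma Q$, where $\mathbb P_M$ is the minimal projective presentation of $M$. Returning to a general $\C$, if $X$ is the cone of $d\colon S_1\to S_0$ in $\add S$, then
\begin{equation}\label{eq:bar}
\ol X=\big(\C(S,S_1)\xrightarrow{\ \C(S,d)\ }\C(S,S_0)\big)\quad\text{in }\Kb(\proj\Lambda).
\end{equation}
Indeed, $d$ is the direct sum of an isomorphism, the morphism $X_1\to0$, and a morphism which $\C(S,-)$ sends to the minimal projective presentation of $\C(S,X)$.

Let $U=(M,Q)$ be a $\tau$-rigid pair, and let $\delta$ be the differential of a two-term complex representing it. The \emph{$\tau$-perpendicular category} of $U$ is
\begin{equation}\label{eq:J}
J(U)=M^\perp\cap{}^\perp(\tau M)\cap Q^\perp=\{N\in\fmod\Lambda\mid\Hom_\Lambda(\delta,N)\text{ is bijective}\}.
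\end{equation}
The second equality holds because $\Hom_\Lambda(\delta,N)$ has kernel $\Hom_\Lambda(M,N)$, and is onto exactly when $\Hom_\Lambda(N,\tau M)=0=\Hom_\Lambda(Q,N)$ \cite[Proposition~2.4]{AIR14}. Clearly $J(X)\subseteq J(U)$ if $X$ contains $U$. For $X\in\ps(\C)$ we abbreviate $J(\ol X)$ to $J(X)$.

The pair $(\gen M,M^\perp)$ is a torsion pair \cite[Theorem~5.10]{AS81}. Its torsion-free functor $f_M$ is left adjoint to the inclusion of $M^\perp$, and $f_MN=0$ if and only if $N\in\gen M$.

All these notions make sense in any abelian category $W$ equivalent to some $\fmod\Gamma$. We then write $J_W$ in place of $J$.

\subsection{Silting reduction}
For $U\in\ps(\C)$, let $\pi_U\colon\C\to\C_U=\C/\thick(U)$ be the Verdier localisation, and put
\[
\Zz_U=\{X\in\C\mid\C(X,\Sigma^iU)=0=\C(U,\Sigma^iX)\text{ for all }i>0\}.
\]

\begin{theorem}[{\cite[Theorems~3.1 and 3.7]{IY18}}]\label{thm:IY}
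The functor $\pi_U$ induces an equivalence $\Zz_U/[U]\to\C_U$. It also induces a bijection from the basic presilting objects of $\C$ containing $U$ to the basic presilting objects of $\C_U$, under which silting objects correspond.
\end{theorem}

In particular, $\C_U$ is Hom-finite and Krull--Schmidt, and an indecomposable object of $\Zz_U$ outside $\add U$ remains indecomposable in $\C_U$. Complete a right $\add U$-approximation of $\Sigma S$ to a triangle
\begin{equation}\label{eq:Bon}
S\xrightarrow{\ a\ }B\longrightarrow U_0\longrightarrow\Sigma S.
\end{equation}
The \emph{Bongartz completion} $B\oplus U$ is a two-term silting object \cite[Lemma~4.2]{IJY14}. As $\pi_U(a)$ is invertible, $S$ is silting in $\C_U$. ``Two-term'' in $\C_U$ will always refer to $S$. Since $B\in\Zz_U$, every endomorphism of $B$ in $\C_U$ lifts to $\C$. Precomposing with $a$, we see that
\begin{equation}\label{eq:onto}
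\pi_U\colon\C(S,B)\longrightarrow\C_U(S,B)\quad\text{is surjective.}
\end{equation}

The two-term version of Theorem~\ref{thm:IY} is well known (cf.\ \cite[Proposition~4.11]{Jas15}), and is presupposed by the definition of $\tcmc_A$. We include a proof for completeness.

\begin{lemma}\label{lem:two}
The functor $\pi_U$ induces a bijection $\ps_U(\C)\to\ps(\C_U)$.
\end{lemma}

\begin{proof}
Since $\pi_U$ preserves two-term objects, it suffices to show that $X\in\Zz_U$ is two-term whenever $\pi_UX$ is. Now $\pi_UX$ is a direct summand of the cone of a morphism $S^m\to S^n\cong B^n$ in $\C_U$, and this morphism lifts to some $b\colon S^m\to B^n$ by \eqref{eq:onto}. Take a left $\add U$-approximation $u\colon S^m\to U'$ and a triangle
\[
S^m\xrightarrow{\ \binom bu\ }B^n\oplus U'\longrightarrow Y\longrightarrow\Sigma S^m.
\]
Then $Y$ is two-term. Applying $\C(U,-)$ and $\C(-,U)$ shows that $Y\in\Zz_U$, where $u$ accounts for the vanishing of $\C(Y,\Sigma U)$. As $\pi_UX$ is a summand of $\pi_UY$, Theorem~\ref{thm:IY} gives $X\in\add(Y\oplus U)$.
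\end{proof}

\section{Silting reduction as base change}\label{sec:base}

\begin{setup}\label{setup}
Let $A$ be a dg $k$-algebra such that $H^iA$ vanishes for $i>0$ and is finite dimensional for all $i$. Put $\Lambda=H^0A$ and $\C=\per(A)$. For $U\in\ps(\C)$, put $\Gamma_U=\End_{\C_U}(A)$. The functor $\pi_U$ gives a homomorphism of finite dimensional algebras $\Lambda\to\Gamma_U$.
\end{setup}

Here $\C$ is Hom-finite and Krull--Schmidt, with silting object $S=A$, and $\C(A,-)=H^0$. Any finite dimensional algebra can be taken as $A$. Let $\D_{\rm fd}(A)\subseteq\D(A)$ consist of the objects with finite dimensional total cohomology. As usual, we identify $\fmod\Lambda$ with the heart of its standard t-structure. Define
\[
U\pfd=\{Y\in\D_{\rm fd}(A)\mid\Hom_{\D(A)}(U,\Sigma^iY)=0\text{ for all }i\in\Z\}.
\]

\begin{lemma}\label{lem:perp}
An object $Y\in\D_{\rm fd}(A)$ lies in $U\pfd$ if and only if $H^iY\in J(U)$ for all $i$. In particular, $U\pfd$ is closed under truncations and $U\pfd\cap\fmod\Lambda=J(U)$.
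\end{lemma}

\begin{proof}
Write $U$ as the cone of a morphism $d$ in $\add A$. Then $Y\in U\pfd$ if and only if all the maps $\Hom_{\D(A)}(d,\Sigma^iY)=\Hom_\Lambda(H^0d,H^iY)$ are bijective. Now use \eqref{eq:bar} and \eqref{eq:J}.
\end{proof}

\begin{proposition}\label{prop:key}
Let $U,V\in\ps(\C)$.
\begin{enumerate}
\item Restriction along $\Lambda\to\Gamma_U$ is an isomorphism of categories $\fmod\Gamma_U\to J(U)$.
\item We have $V\in\thick(U)$ if and only if $J(U)\subseteq J(V)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Gamma=\Gamma_U$ and $\pi=\pi_U$. The natural map $H^0A'\otimes_\Lambda\Gamma\to\C_U(A,A')$ is bijective for $A'=A$, and hence for all $A'\in\add A$. So for any morphism $d$ in $\add A$ we have
\begin{equation}\label{eq:tensor}
\C_U(A,\pi d)\cong H^0d\otimes_\Lambda\Gamma.
\end{equation}
Choose $d$ with cone $V$. Then $V\in\thick(U)$ if and only if $\pi d$ is invertible, that is, if and only if $H^0d\otimes_\Lambda\Gamma$ is invertible. By Yoneda's lemma and adjunction, this says that $\Hom_\Lambda(H^0d,N)$ is bijective for all $N\in\fmod\Gamma$. In other words,
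\[
V\in\thick(U)\iff\text{every }N\in\fmod\Gamma\text{ restricts to a module in }J(V).
\]
Thus (2) follows from (1). Taking $V=U$ shows that restriction has values in $J(U)$.

Restriction is surjective on objects. Indeed, if $N\in J(U)$, then the cohomological functor $\Hom_{\D(A)}(-,N)$ vanishes on $\thick(U)$ by Lemma~\ref{lem:perp}, so it descends to $\C_U$. Its value $N$ at $A$ is therefore a $\Gamma$-module, and the action extends that of $\Lambda$.

It remains to show that every $\Lambda$-linear map $g\colon N'\to N$ between $\Gamma$-modules is $\Gamma$-linear. The triangle \eqref{eq:Bon} gives an exact sequence $\Lambda\to H^0B\to H^0U_0\to0$. By \eqref{eq:onto}, the $\Lambda$-linear map
\[
H^0B\longrightarrow\Gamma,\qquad b\longmapsto\pi(a)^{-1}\pi(b),
\]
is surjective. Its composite with $\Lambda\to H^0B$ is the given homomorphism $\Lambda\to\Gamma$, whose cokernel is thus a quotient of $H^0U_0$. For $x\in N'$, the $\Lambda$-linear map $\Gamma\to N$ given by $\gamma\mapsto g(x\gamma)-g(x)\gamma$ factors through this cokernel. But $\Hom_\Lambda(H^0U_0,N)=0$, as $N\in J(U)$. Hence the map is zero.
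\end{proof}

Lemma~\ref{lem:perp} and Proposition~\ref{prop:key}(2) give the following; compare \cite[Section~3]{Bor21} and \cite{BK26}.

\begin{corollary}\label{cor:objects}
For $U,V\in\ps(\C)$, we have
\[
U\pfd=V\pfd\iff J(U)=J(V)\iff\thick(U)=\thick(V).
\]
\end{corollary}

From now on we identify $\fmod\Gamma_U$ with $W=J(U)$. The inclusion $W\subseteq\fmod\Lambda$ has the left adjoint $L_W=-\otimes_\Lambda\Gamma_U$. Being a left adjoint, it is determined by $W$; in particular, we get the same functor from $A$ as from $\Lambda$. It sends projectives to projectives of $W$, so it extends degreewise to a triangle functor
\[
L_W\colon\Kb(\proj\Lambda)\longrightarrow\Kb(\proj W).
\]

\begin{corollary}\label{cor:base}
Let $X\in\ps_U(\C)$ and $W=J(U)$. Then
\[
\ol{\pi_UX}=L_W\ol X\qquad\text{and}\qquad J_W(L_W\ol X)=J(X).
\]
In particular, $L_W\ol U=0$.
\end{corollary}

\begin{proof}
If $X$ is the cone of $d$, then $\pi_UX$ is the cone of $\pi_Ud$. So the first equality follows from \eqref{eq:bar} and \eqref{eq:tensor}. By adjunction and \eqref{eq:J}, we have $J_W(L_W\ol X)=W\cap J(X)=J(X)$.
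\end{proof}

If $W'\subseteq W$ are $\tau$-perpendicular categories, then the restriction of $L_{W'}$ to $W$ is left adjoint to the inclusion $W'\subseteq W$. We denote it by the same symbol. As left adjoints compose,
\begin{equation}\label{eq:trans}
L_{W'}L_W\cong L_{W'}.
\end{equation}

\begin{remark}\label{rem:F}
Our identification of $J(U)$ with $\fmod\Gamma_U$ agrees with the one in \cite{Bor21}, which uses Jasso's functor $F=\Hom_\Lambda(H^0T,-)$ for the Bongartz completion $T=B\oplus U$. Indeed, for $N\in J(U)$ we have $FN=\Hom_{\D(A)}(T,N)$, and $\Hom_{\D(A)}(-,N)$ is a functor on $\C_U$. So the isomorphism $A\cong T$ in $\C_U$ induces a natural $\Gamma_U$-linear isomorphism $FN\cong N$.
\end{remark}

\section{The Buan--Marsh bijection as base change}\label{sec:comp}

Let $\Lambda$ be a finite dimensional algebra and $U=(M,Q)$ a basic $\tau$-rigid pair. We recall the definition of $\E_U$ from \cite[Section~3]{BM21}. A basic $\tau$-rigid pair $U\oplus V_1\oplus\dots\oplus V_r$, with each $V_i$ indecomposable, is sent to $\E_U(V_1)\oplus\dots\oplus\E_U(V_r)$. For one such summand $V$, the rules are as follows. The labels in brackets are those of \cite{BM21}.
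\begin{itemize}
\item[(a)] [I(a), II(a)] If $M$ or $Q$ is zero and $H^0V\notin\gen M$, then $\E_U(V)=(f_MH^0V,0)$.
\item[(b)] [I(b), I(c)] If $Q=0$ and $H^0V\in\gen M$, then $\E_U(V)=(0,f_MH^0R)$. Here
\[
R\longrightarrow U'\xrightarrow{\ \beta\ }V\longrightarrow\Sigma R
\]
is a triangle in $\Kb(\proj\Lambda)$, and $\beta$ is a minimal right $\add U$-approximation.
\item[(c)] [II(b)] If $M=0$ and $V=(0,Q')$, then $\E_U(V)=(0,f_QQ')$.
\item[(d)] In general, put $U_1=(M,0)$ and $W_1=J(U_1)$. By (b), the pair $U_2=\E_{U_1}(U)$ in $W_1$ has first component zero. One sets $\E_U=\E^{W_1}_{U_2}\circ\E_{U_1}$, where the superscript means that the rules are applied in $W_1$.
\end{itemize}

\begin{theorem}\label{thm:comp}
If $X$ is a basic $\tau$-rigid pair containing $U$, then $\E_U(X)=L_{J(U)}X$.
\end{theorem}

\begin{proof}
We use Section~\ref{sec:base} with $A=\Lambda$. Put $W=J(U)$ and $L=L_W$. Since $L$ is additive and $LU=0$, it suffices to show that $LV=\E_U(V)$ for $V$ as above. We first claim that for any two-term complex $Y$,
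\begin{equation}\label{eq:f}
\Hom(U,\Sigma Y)=0\quad\Longrightarrow\quad H^0(LY)=f_MH^0Y.
\end{equation}
Let $\delta$ be the differential of $U$, and put $N=f_MH^0Y$. The cokernel of $\Hom_\Lambda(\delta,H^0Y)$ is $\Hom(U,\Sigma Y)$, so this map is onto. As $N$ is a quotient of $H^0Y$, the map $\Hom_\Lambda(\delta,N)$ is onto as well. Its kernel is $\Hom_\Lambda(M,N)=0$, so $N\in W$. Since $W\subseteq M^\perp$, the map $H^0Y\to N$ is universal among maps from $H^0Y$ into $W$. Hence $N=L(H^0Y)=H^0(LY)$, by right exactness of $L$. This proves \eqref{eq:f}.

(a) The pair $LV=\ol{\pi_UV}$ is indecomposable, by Corollary~\ref{cor:base} and Theorems~\ref{thm:IJY} and~\ref{thm:IY}. By \eqref{eq:f}, its first component is $f_MH^0V$, which is non-zero. So its second component vanishes.

(b) Every map $M\to H^0V$ lifts to a chain map $U\to V$, and so factors through $H^0\beta$. As $H^0V\in\gen M$, it follows that $H^0\beta$ is onto. Thus $H^1R=0$, so $R$ is isomorphic to a two-term complex. Moreover, $\Hom(U,\Sigma R)=0$, because $\beta$ is an approximation and $U$ is presilting. From $LU'=0$ we get $LV\cong\Sigma LR$. Hence $H^0(LV)=0$, and $H^{-1}(LV)=f_MH^0R$ by \eqref{eq:f}. A two-term complex of projectives with vanishing $H^0$ is a shifted projective, so $LV=(0,f_MH^0R)$.

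(c) Here $W=Q^\perp$, so $L=f_Q$.

(d) By the above, $\E_{U_1}=L_{W_1}$. Thus $U_2=L_{W_1}U$, and $J_{W_1}(U_2)=W$ by Corollary~\ref{cor:base}. By the above again, now applied in $W_1$, we have $\E^{W_1}_{U_2}=L_W$. Hence $\E_U=L_WL_{W_1}=L_W$ by \eqref{eq:trans}.
\end{proof}

Combining this with Corollary~\ref{cor:base} and Remark~\ref{rem:F}, we recover the compatibility theorem of \cite[Section~4]{Bor21}. The bijectivity of $\E_U$ comes from Theorem~\ref{thm:IJY} and Lemma~\ref{lem:two}.

\begin{corollary}\label{cor:comp}
In Setup~\ref{setup}, we have $\E_{\ol U}(\ol X)=\ol{\pi_UX}$ for all $X\in\ps_U(\C)$. In particular, $\E_{\ol U}$ is a bijection from the basic $\tau$-rigid pairs containing $\ol U$ to the basic $\tau$-rigid pairs in $J(U)$.
\end{corollary}

\section{\texorpdfstring{$\tau$}{tau}-cluster morphism categories}\label{sec:tcmc}

Let $A$, $\Lambda$ and $\C$ be as in Setup~\ref{setup}. By Corollary~\ref{cor:objects}, the quotient $\C_U$ depends only on $U\pfd$. If $X\in\ps_U(\C)$ and $P=\pi_UX$, then $\thick(X)$ is the preimage of $\thick(P)$ under $\pi_U$, and $\C_X=\C_U/\thick(P)$ \cite[II, Proposition~2.3.1]{Ver96}. So nothing in the next definition depends on the choice of $U$.

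\begin{definition}[{\cite[Section~5]{Bor21}}]\label{def:W}
The objects of $\tcmc_A$ are the subcategories $U\pfd$ of $\D_{\rm fd}(A)$, for $U\in\ps(\C)$. The morphisms with domain $U\pfd$ are the elements $P\in\ps(\C_U)$. The codomain of $P$ is $X\pfd$, where $X\in\ps_U(\C)$ is the unique element with $\pi_UX=P$. For $P'\in\ps(\C_X)$, the composite $P'\circ P$ is the preimage of $P'$ under the bijection $\pi_P\colon\ps_P(\C_U)\to\ps(\C_X)$ of Lemma~\ref{lem:two}.
\end{definition}

In \cite{Bor21}, the pair $(\C_U,A)$ is replaced by an equivalent pair $(\per(C_U),C_U)$, where $C_U$ is a dg algebra. Different choices of $U$ are then identified through these equivalences. This gives the same category, and $H^0C_U\cong\Gamma_U$.

\begin{proposition}\label{prop:assoc}
Definition~\ref{def:W} defines a category.
\end{proposition}

\begin{proof}
Let $X\in\ps_U(\C)$ and $Y\in\ps_X(\C)$. Then $\pi_UY$ contains $P=\pi_UX$, and $\pi_P\pi_UY=\pi_XY$. Hence
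\begin{equation}\label{eq:compose}
(\pi_XY)\circ(\pi_UX)=\pi_UY,
\end{equation}
and this morphism has the required codomain $Y\pfd$. By Lemma~\ref{lem:two}, any three composable morphisms have the form $\pi_UX$, $\pi_XY$, $\pi_YZ$, where each of $U,X,Y,Z$ is contained in the next. By \eqref{eq:compose}, both ways of composing them give $\pi_UZ$, and $\pi_UU=0$ is the identity of $U\pfd$.
\end{proof}

We now recall $\tcmc^{\rm BM}_\Lambda$ \cite{BM21,BH23}. Its objects are the $\tau$-perpendicular subcategories of $\fmod\Lambda$. A morphism $W\to W'$ is a basic $\tau$-rigid pair $G$ in $W$ with $J_W(G)=W'$. Its composite with $G'\colon W'\to W''$ is $G'\circ G=(\E^W_G)^{-1}(G')$. We do not assume that these data form a category.

\begin{theorem}\label{thm:main}
Let $A$ be a non-positive dg algebra with $H^iA$ finite dimensional for every $i\in\Z$. There is an isomorphism of categories
\[
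E\colon\tcmc_A\longrightarrow\tcmc^{\rm BM}_{H^0A}.
\]
It sends an object $\Ss$ to $\Ss\cap\fmod H^0A$, and a morphism $P$ with domain $U\pfd$ to the $\tau$-rigid pair $\ol P$ in $\fmod\Gamma_U=J(U)$. In particular, $\tcmc_A\cong\tcmc^{\rm BM}_A$ when $A$ is a finite dimensional algebra.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:perp} we have $E(U\pfd)=J(U)$. So $E$ is bijective on objects, by Corollary~\ref{cor:objects} and Theorem~\ref{thm:IJY}.

Fix $U$ and put $W=J(U)$. Theorem~\ref{thm:IJY}, applied to $\C_U$, says that $E$ maps the morphisms with domain $U\pfd$ bijectively to the basic $\tau$-rigid pairs in $W$. Let $X\in\ps_U(\C)$ and $W'=J(X)$. Corollary~\ref{cor:base} gives
\[
E(\pi_UX)=L_W\ol X\qquad\text{and}\qquad J_W(L_W\ol X)=W'.
\]
Thus $E$ respects codomains, and so it is bijective on each set of morphisms. It sends $0$ to the zero pair.

Finally, let $Y\in\ps_X(\C)$. Then $L_W\ol Y$ contains $L_W\ol X$. Applying Theorem~\ref{thm:comp} in $W$, and then \eqref{eq:trans}, we obtain
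\[
\E^W_{E(\pi_UX)}\big(E(\pi_UY)\big)=L_{W'}L_W\ol Y=L_{W'}\ol Y=E(\pi_XY).
\]
This says that $E(\pi_UY)=E(\pi_XY)\circ E(\pi_UX)$. By \eqref{eq:compose}, $E$ preserves composition. It now follows from Proposition~\ref{prop:assoc} that $\tcmc^{\rm BM}_{H^0A}$ is a category, and $E$ is an isomorphism.
\end{proof}

By Remark~\ref{rem:F}, the functor $E$ is the one constructed in \cite{Bor21}. Taking $A$ to be a finite dimensional algebra, we have also reproved the theorem of Buan--Marsh and Buan--Hanson that $\tcmc^{\rm BM}_A$ is a category.

\end{document}
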